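# Linear recolouring of sparse and planar graphs with the optimal number of colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two $k$-colourings of an $n$-vertex graph $G$ with $\operatorname{mad}(G)\le k-1-\varepsilon$ are joined by at most $n+(k-2)n/\varepsilon$ single-vertex recolourings. This proves the Mad Colouring Reconfiguration Conjecture, under a weaker hypothesis that is best possible. We also prove that any two 7-colourings of a planar graph are joined by $O(n)$ recolourings. The previous bound was $O(n^6)$, Cereceda's conjecture predicts $O(n^2)$, and six colours do not suffice. Both results hold for list colourings. The first has analogues for digraphs and for Kempe changes.

## 1. Introduction

The graph $\mathcal C_k(G)$ has the proper $k$-colourings of $G$ as vertices. Two colourings are adjacent if they differ on one vertex, and such a change is a *move*. Throughout, $n=|V(G)|$, and $\operatorname{mad}(G)$ is the maximum average degree of a subgraph of $G$.

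### Previous results

Cereceda [7] conjectured that $\operatorname{diam}\mathcal C_k(G)=O(n^2)$ if $G$ is $d$-degenerate and $k\ge d+2$. Bousquet and Heinrich [4] proved the bound $O_d(n^{d+1})$, and a quadratic bound for $k\ge\frac32(d+1)$. Bousquet and Perarnau [5] proved a linear bound for $k\ge 2d+2$.

*Bounded average degree.* Let $\operatorname{mad}(G)\le d-\varepsilon$ and $k\ge d+1$. Feghali [10] proved the bound $O(n(\log n)^{d-1})$. Zheng and Lu [14] reduced the exponent to $\lfloor (d-1)/(k-d)\rfloor$ and raised the problem of a linear bound for $k<2d$.

The Mad Colouring Reconfiguration Conjecture of Cambie, Cames van Batenburg and Cranston [6] asserts that the diameter is linear whenever $k\ge\operatorname{mad}(G)+2$, with a constant depending on $\operatorname{mad}(G)$. It was recently proved for $\operatorname{mad}(G)\in(2,3)\cup(3,3.75)$ [15].

*Planar graphs.* Here $\mathcal C_k(G)$ is connected for $k\ge7$, and the best bound for $k=7$ was $O(n^6)$ [4]. Linear diameter was known for $k\ge10$, by Dvořák and Feghali [9], and by Cranston [8] for lists.

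*Digraphs.* Bousquet et al. [3] and Nisse, Picasarri-Arrieta and Sau [13] extended many of these results to *dicolourings*, which are colourings with no monochromatic directed cycle.

### New results

**Theorem 1.** If $k>\operatorname{mad}(G)+1$, then
$$\operatorname{diam}\mathcal C_k(G)\le\Bigl(1+\frac{k-2}{k-1-\operatorname{mad}(G)}\Bigr)n .$$
The same bound holds for colourings from any lists of size at least $k$.

The hypothesis is optimal, since $\operatorname{mad}(K_k)=k-1$ and $\mathcal C_k(K_k)$ has no edges. The dependence on the denominator has the right order for $k=3$, since paths have quadratic 3-recolouring diameter [2].

The denominator is always at least $1/n$. So Theorem 1 also proves Cereceda's conjecture for every graph whose degeneracy equals $\lfloor\operatorname{mad}(G)\rfloor$. For planar graphs with $n\ge3$ and $k=7$ it gives $n+5n^2/12$, which is the quadratic bound Cereceda's conjecture predicts. With more work we obtain the optimal result.

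**Theorem 2.** There is an absolute constant $C$ such that $\operatorname{diam}\mathcal C_k(G)\le Cn$ for every planar graph $G$ and every $k\ge7$. The same holds for any lists of size at least 7.

Seven cannot be replaced by six. The 6-colouring of the icosahedron that colours antipodal vertices alike admits no move.

With Euler's formula, the two theorems give the following bounds for planar graphs with $n\ge6$.

| Girth at least | Colours | Previous bound [4, 10, 14] | New bound |
|---|---|---|---|
| 3 | 7 | $O(n^6)$ | $O(n)$ |
| 3 | 8 | $n\operatorname{polylog}n$ | $7n$ |
| 4 | 5 | $O(n^4)$ | $n+3n^2/8$ |
| 4 | 6 | $n\operatorname{polylog}n$ | $5n$ |
| 5 | 5 | $n\operatorname{polylog}n$ | $11n/2$ |
| 6 | 4 | $O(n^3)$ | $n+n^2/3$ |
| 7 | 4 | $n\operatorname{polylog}n$ | $11n$ |

**Theorem 3.** Let $\varepsilon>0$, and let $D$ be an $n$-vertex digraph in which every vertex set $H$ spans at most $(k-1-\varepsilon)|H|$ arcs. For any lists of size at least $k$, any two dicolourings are joined by at most $n+(k-2)n/\varepsilon$ moves.

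This removes all logarithmic factors from the bound in [13] for digraphs of bounded maximum average degree. For oriented planar graphs it gives $O(n^2)$ with four colours and $4n$ with five, where [13] gives $O(n^3)$ and $O(n\log^3n)$. Theorem 1 is the case in which every edge is replaced by two opposite arcs.

A *Kempe change* swaps two colours on one component of the subgraph that they induce.

**Theorem 4.** If $k>\operatorname{mad}(G)$, then any two $k$-colourings of $G$ are joined by at most $n+(k-1)n/(k-\operatorname{mad}(G))$ Kempe changes.

For fixed $k$ and fixed $k-\operatorname{mad}(G)>0$, a polynomial bound was proved in [1].

### Method and notation

As in [5], we insert vertices one at a time into a recolouring sequence. In a degeneracy order this can take exponentially many moves. Our main idea is to order the vertices by the total cost that one of their moves causes later. This cost itself depends on the order, but a self-consistent order exists and its total cost is small.

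Sections 2 and 3 prove Theorems 1, 3 and 4 in this way. Planar graphs with seven colours lie at the limit of that argument. Sections 4–6 prove Theorem 2 using an additional saving from triangles.

We write $f(A)=\sum_{v\in A}f(v)$. The number of edges inside $A$ is $e(A)$, and the number between disjoint sets $A,B$ is $e(A,B)$. In a graph with ordered vertices, the *parents* of a vertex are its earlier neighbours and its *children* are its later neighbours.

## 2. The ordering lemma

Let $V$ be a finite set and $a:V\times V\to\mathbb R_{\ge0}$ a symmetric function vanishing on the diagonal. Put $a[H]=\sum_{(u,v)\in H\times H}a(u,v)$. If $a$ is the adjacency matrix of a graph, then $a[H]=2e(H)$.

**Lemma 5.** Let $b,w:V\to\mathbb R_{>0}$, and suppose that $a[H]<b(H)$ for every nonempty $H\subseteq V$. Then there are a linear order on $V$ and a positive function $W$, non-increasing along the order, such that for every $v$,
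$$h(v):=b(v)-\sum_{u<v}a(u,v)>0,\qquad h(v)W(v)=w(v)+\sum_{u>v}a(u,v)W(u).\tag{1}$$
Consequently,
$$b(v)W(v)=w(v)+\sum_u a(u,v)\min\{W(u),W(v)\},\tag{2}$$
and, with $V_t=\{v:W(v)>t\}$,
$$w(V)=\int_0^\infty\bigl(b(V_t)-a[V_t]\bigr)\,dt.\tag{3}$$

*Proof.* We build the order from last to first. Let $H$ be the set of vertices not yet placed. For $v\in H$ put
$$h_H(v)=b(v)-\sum_{u\in H}a(u,v),\qquad \lambda_H(v)=w(v)+\sum_{u\notin H}a(u,v)W(u)>0 .$$
The numbers $h_H(v)$ sum to $b(H)-a[H]>0$, so one of them is positive. Among the vertices with $h_H(v)>0$, choose one minimising $\lambda_H(v)/h_H(v)$. Let $W(v)$ be this ratio, and place $v$ last in $H$. This gives (1).

Every $u\in H$ satisfies $\lambda_H(u)\ge W(v)h_H(u)$, including those with $h_H(u)\le0$. Deleting $v$ from $H$ adds $a(u,v)W(v)$ to both sides. So the next value assigned is at least $W(v)$, and $W$ is non-increasing along the order.

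Equation (2) follows from (1) and this monotonicity. To get (3), sum (2) over $v$ and use $\min\{W(u),W(v)\}=\int_0^\infty\mathbf 1[u,v\in V_t]\,dt$. ∎

**Corollary 6.** Suppose that $\varepsilon>0$ and $a[H]\le b(H)-\varepsilon|H|$ for all $H$. Take the order given by Lemma 5 with $w\equiv1$. If $c\ge0$ and
$$h(v)z(v)\le c+\sum_{u<v}a(u,v)z(u)\quad\text{for all }v,$$
then $z(V)\le c|V|/\varepsilon$.

*Proof.* By (3), $|V|\ge\varepsilon W(V)$. By (1),
$$z(V)=\sum_u z(u)\Bigl(h(u)W(u)-\sum_{v>u}a(u,v)W(v)\Bigr)=\sum_vW(v)\Bigl(h(v)z(v)-\sum_{u<v}a(u,v)z(u)\Bigr).$$
The right side is at most $cW(V)$. ∎

## 3. Proofs of Theorems 1, 3 and 4

*Proof of Theorems 3 and 1.* Let $a(u,v)$ be half the number of arcs between $u$ and $v$, so that $a[H]$ counts the arcs inside $H$. Let $b\equiv k-1$, and take the order of Corollary 6.

Fix two dicolourings. For each initial segment of the order we construct a sequence of moves between their restrictions. Each vertex $u$ will move at most $z(u)+1$ times, where the integers $z(u)\ge0$ are defined along the way.

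Let $v$ be the next vertex, and let $N^+$ and $N^-$ be its sets of earlier out-neighbours and in-neighbours. For $\sigma\in\{+,-\}$ put
$$h^\sigma=k-1-|N^\sigma|,\qquad M^\sigma=\sum_{u\in N^\sigma}(z(u)+1).$$
The average of $h^+$ and $h^-$ is $h(v)>0$. Among the signs with $h^\sigma\ge1$, choose one minimising $\lceil M^\sigma/h^\sigma\rceil$, and let $z(v)$ be this minimum.

Every directed cycle through $v$ in the initial segment ending at $v$ meets $N^\sigma$. If $N^\sigma=\emptyset$, keep the colour of $v$ throughout the existing sequence. Otherwise, cut that sequence into $z(v)$ intervals, each containing at most $h^\sigma$ moves of vertices of $N^\sigma$. During one interval, at most $|N^\sigma|+h^\sigma=k-1$ colours appear on $N^\sigma$. Just before the interval, give $v$ a colour of its list that is not among these.

In both cases, finish by giving $v$ its target colour. All intermediate colourings are dicolourings, and $v$ moves at most $z(v)+1$ times.

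For **both** signs $\sigma$ we have
$$h^\sigma z(v)\le k-2+\sum_{u\in N^\sigma}z(u).$$
If $h^\sigma\ge1$, this follows from $h^\sigma\lceil M^\sigma/h^\sigma\rceil\le M^\sigma+h^\sigma-1$. If $h^\sigma\le0$, it holds because $k\ge2$. Averaging the two inequalities gives the hypothesis of Corollary 6 with $c=k-2$. The sequence therefore has length at most $n+z(V)\le n+(k-2)n/\varepsilon$. ∎

*Proof of Theorem 4.* Use Corollary 6 with the adjacency matrix of $G$ and $b\equiv k$. We insert vertices as Las Vergnas and Meyniel [11] do, but with look-ahead. Each vertex $u$ will change colour at most $z(u)+1$ times.

Let $v$ be the next vertex. Suppose it has $p$ parents, put $h=k-p$, and let $M=\sum(z(u)+1)$, summed over these parents. Call a colour *free* if no parent has it. Call a Kempe change of the existing sequence *active* if it recolours a parent. There are at most $M$ active changes, and each makes at most one free colour non-free.

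A change that leaves the colour of $v$ free is still a Kempe change when $v$ is present. Consider any other change. It swaps the colour $i$ of $v$ with a colour $j$, on a component $K$ containing a parent coloured $j$. We can first move $v$ to any free colour other than $i$. This gives at least $h-1$ options, and at least $h$ if two parents share a colour. If no two parents share a colour, then $K\cup\{v\}$ is a Kempe component, and swapping it gives the further option $j$.

So there are at least $h$ options for the new colour of $v$, all free after the change. Choose one that stays free during the next $h-1$ active changes. Then $v$ changes colour at most $z(v):=\lceil M/h\rceil$ times before a final change to its target.

Since $hz(v)\le M+h-1$, Corollary 6 applies with $c=k-1$. The number of Kempe changes is at most the total number of colour changes, which is at most $n+z(V)$. ∎

## 4. A saving from triangles

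From now on, $\eta=1/1000$. In an ordered graph, $p(v)$ is the number of parents of $v$. An edge $uv$ with $u<v$ is *transitive* if $u$ and $v$ have a common neighbour $x$ with $u<x<v$. A *discount* is a function $\kappa$ from the edges to $\{1,1-\eta\}$ that equals 1 on every non-transitive edge. The *$w$-cost* of a sequence of moves is the sum of $w(v)$ over its moves, where $v$ is the vertex moved.

The saving arises as follows. If $x$ leaves a colour so that $u$ can take it, then a common child $v$ sees two moves but only one new colour.

**Lemma 7.** Let $G$ be an ordered planar graph whose order is divided into intervals, called *blocks*. Let $L$ be a list assignment, and let $h(v)\ge1$ be integers with $p(v)+h(v)\le6$ and $|L(v)|\ge p(v)+h(v)+1$. Let $\kappa$ be a discount, and let $w,X\ge0$ satisfy
$$h(u)X(u)\ge w(u)+\sum_{v\text{ child of }u}\kappa(uv)X(v)\quad\text{for all }u.\tag{4}$$
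Define
$$\ell(u)=w(u)+\sum_{\substack{v\text{ child of }u\\ \text{in a later block}}}\kappa(uv)X(v).\tag{5}$$
Assume the following for each block $B$, where $U$ is the union of the earlier blocks: any two $L$-colourings of $G[U\cup B]$ that agree on $U$ are joined by a sequence that fixes $U$ and has $\ell$-cost at most $K_B$.

Then any two $L$-colourings $\alpha,\beta$ of $G$ are joined by a sequence of $w$-cost at most $4\sum_BK_B$.

*Proof.* **Classes.** We first find $\chi:V(G)\to\{1,\dots,100\}$ such that two vertices get different values if they are adjacent or have a common child.

Consider a vertex set $A$. For each pair in $A$ with a common child, choose one such child as its witness. Each vertex witnesses at most $\binom52=10$ pairs. Keep one pair for each witness outside $A$. These pairs form a simple graph on $A$ that has a subdivision in $G$, so there are at most $3|A|$ witnesses outside $A$.

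Hence $A$ contains at most $3|A|+10|A|+30|A|=43|A|$ pairs that need different values. The graph of such pairs is 86-degenerate, so $\chi$ exists.

**Events.** We construct a random sequence of moves. We allow *idle* moves, which leave the colour unchanged.

The sequence is divided into consecutive *events*, each with a label in $\{0,\dots,100\}$. An event consists of moves of distinct vertices. The last of these vertices is its *leader*, and the others are *followers*. We maintain two properties:

- every follower $x$ has $\chi(x)$ equal to the label;
- every non-idle move of a follower leaves the colour to which the leader moves.

It follows that, for any vertex $v$, *during one event the parents of $v$ use at most one colour that none of them had at its start*. Indeed, at most one follower is a parent of $v$. If this follower makes a non-idle move, then it had the leader's new colour at the start of the event.

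**Construction.** Process the blocks in order. Suppose we have a sequence on $U$ from $\alpha|_U$ to $\beta|_U$. Insert the vertices $v$ of the next block $B$ in order, as follows.

At any time, at least $h(v)+1$ colours of $L(v)$ are absent from the parents of $v$. Place $h(v)$ tokens on distinct such colours at the start of the current sequence. Then go through the events that contain a move of a parent of $v$.

- If the event brings a parent to the colour of a token, assign the event to that token. Just before the event, shift the token to a colour of $L(v)$ occupied by no parent and no token.
- Otherwise, assign the event to the first token, which makes an idle shift.

By the observation above, no token ever shares a colour with a parent.

Now choose one token uniformly at random, independently of all earlier choices, and let $v$ follow it. (Averaging over several strategies in this way is familiar from server problems [12].) Thus $v$ makes one *token move* just before each event assigned to its token. If that event has label $\chi(v)$, this move joins the event, with $v$ as a follower. Otherwise the move forms a new event, whose label is chosen independently and uniformly from $\{1,\dots,100\}$.

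When $v$ joins an event, no follower is adjacent to $v$. So the leader is the only parent of $v$ in the event, and both properties are preserved.

After all of $B$ is inserted, the sequence joins two colourings of $G[U\cup B]$ that agree on $U$ with $\alpha$ and $\beta$ respectively. Use the hypothesis to add moves of $B$ at both ends, so that the sequence joins the restrictions of $\alpha$ and $\beta$. These *end moves* have total $\ell$-cost at most $2K_B$. Each forms an event with label 0.

**Counting.** Let $r(v)$ and $o(v)$ be the expected numbers of token moves and end moves of $v$. Let $g(v)$ be the expected number of token moves of $v$ that lead an event. Let $m(v)$ be the expected number of events containing a move of a parent of $v$, at the time $v$ is inserted. Then $r(v)=m(v)/h(v)$.

If $u$ is a parent of $x$, the expected number of events led by $u$ and joined by $x$ is
$$\frac{g(u)}{100\,h(x)}.\tag{6}$$
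Events with different leaders are different. So the sum of (6) over the parents $u$ of $x$ is at most $m(x)/(100h(x))=r(x)/100$. Hence $g(x)\ge r(x)/2$ for every vertex $x$. A vertex $x$ that has a parent has $h(x)\le5$, so (6) is at least $\eta\,r(u)$.

For each transitive edge $uv$ with $u<v$, choose a common neighbour $x$ with $u<x<v$. An event led by $u$ and joined by $x$ contains moves of two parents of $v$, but counts only once in $m(v)$. Therefore
$$h(v)r(v)=m(v)\le\sum_{u\text{ parent of }v}\kappa(uv)r(u)+\sum_{\substack{u\text{ parent of }v\\ \text{in an earlier block}}}o(u).$$
Multiply by $X(v)$ and sum over $v$. Using (4), (5) and $\kappa\ge\frac12$, we obtain
$$\sum_uw(u)r(u)\le2\sum_u\bigl(\ell(u)-w(u)\bigr)o(u).$$
The expected $w$-cost is thus at most $2\sum_u\ell(u)o(u)\le4\sum_BK_B$. Some outcome achieves this bound. ∎

## 5. Triangulations without separating triangles

In this section $P$ is a plane triangulation with at least four vertices in which every triangle bounds a face. Let $T$ be its outer triangle, and put $S=V(P)\setminus T$. For $H\subseteq S$ define
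$$\delta(H)=3|H|-e(H)-e(H,T)\ge0 .$$
This is the number of edges that must be added to $P[T\cup H]$ to make it a triangulation.

Given $w:S\to\mathbb R_{>0}$, apply Lemma 5 to the adjacency matrix of $P[S]$, with $b(v)=6-e(\{v\},T)$. The hypothesis holds because
$$b(H)-2e(H)=2\delta(H)+e(H,T),$$
and the two terms on the right cannot both vanish for nonempty $H$. We call the resulting order the *$w$-order*.

Place $T$ before $S$, and set $W=\infty$ on $T$. For $v\in S$ we then have $h(v)=6-p(v)\ge1$, where $p(v)$ counts parents in $P$. Equation (2) becomes
$$6W(v)=w(v)+\sum_{u\in N_P(v)}\min\{W(u),W(v)\}.\tag{7}$$
With $S_t=\{v\in S:W(v)>t\}$, equation (3) becomes
$$w(S)=E+2J,\qquad E=\sum_{v\in S}e(\{v\},T)W(v),\qquad J=\int_0^\infty\delta(S_t)\,dt.\tag{8}$$

For $H\subseteq S$, a *gap* at $u\in T\cup H$ is a maximal nonempty run of cyclically consecutive neighbours of $u$ that lie outside $T\cup H$.

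**Lemma 8.** If $H\ne\emptyset$, the total number of gaps is at most $6\delta(H)$.

*Proof.* Add $\delta(H)$ edges to the plane graph $P[T\cup H]$ to obtain a triangulation $P'$. Call a face of $P'$ *old* if none of its edges was added. An old face is bounded by a triangle of $P$, and the other side of that triangle contains a vertex. So an old face is a face of $P$.

The edges from $u$ to a gap lie in one angle of $P[T\cup H]$ at $u$, and different gaps give different angles. (A vertex of degree at most one has a single angle.) Such an angle contains a corner of a face of $P'$. That face is not old, since a corner of an old face is a whole angle with no edge of $P$ inside it. At most $2\delta(H)$ faces are not old, and each has three corners. ∎

The next lemma says that $S$ passes to $T$ less weight than it receives, by a fixed factor.

**Lemma 9.** Suppose that $|S|\ge2$, and use the $w$-order. For an edge $uv$ with $u\in T$ and $v\in S$, put $\kappa(uv)=1-\eta$ if $u$ and $v$ have a common neighbour $x\in S$ with $x<v$. Otherwise put $\kappa(uv)=1$. Then
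$$\sum_{uv:\ u\in T,\ v\in S}\kappa(uv)W(v)\le(1-\eta/3)\,w(S).$$

*Proof.* For $u\in T$, the neighbours of $u$ in $S$, in their order around $u$, form a path $Q_u$. This path has at least two vertices. Otherwise its only vertex would be adjacent to all of $T$, and since every triangle bounds a face we would have $|S|=1$.

Fix $t$ with $S_t\neq\emptyset$, and consider the maximal runs of vertices of $S_t$ on $Q_u$. Of two consecutive vertices in a run, the one that is later in the order is joined to $u$ by a discounted edge. So a run of $j\ge2$ vertices gives at least $\lfloor j/2\rfloor\ge j/3$ discounted edges. A run of one vertex is next to a gap at $u$, and each gap is next to at most two runs.

Let $z_t$ be the number of discounted edges between $T$ and $S_t$. Lemma 8 gives
$$e(S_t,T)\le3z_t+12\delta(S_t).$$
Put $Z=\int_0^\infty z_t\,dt$. Integrating and using (8), we get $w(S)\le3Z+14J$. The sum in the statement equals
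$$E-\eta Z=w(S)-2J-\eta Z\le w(S)-\tfrac\eta3(3Z+14J)\le(1-\eta/3)w(S).\qquad∎$$

We now show that $S$ can be recoloured cheaply while $T$ is fixed.

**Lemma 10.** There is an absolute constant $C_1$ with the following property. For any $w:S\to\mathbb R_{>0}$ and any lists of size at least 7, any two list colourings of $P$ that agree on $T$ are joined by a sequence that fixes $T$ and has $w$-cost at most $C_1w(S)$.

*Proof.* All implicit constants are absolute. Put $\theta=(1-\eta/72)^{1/2}$, and fix an integer $R\ge1$ with $(3R^2+3R+1)\theta^R<1$.

Call a vertex *regular* if it lies in $S$ and has degree 6 in $P$. Let $Y$ be the set of vertices at distance more than $R$ from every non-regular vertex. Define $Y_0\subseteq Y$ in the same way, with $R+3$ in place of $R$.

**Step 1: smoothing the weights.** The ball of radius $R$ around a vertex of $Y$ contains only vertices of degree 6. It is therefore an image of the ball of radius $R$ in the triangular lattice. To see this, map the lattice ball to $P$ face by face. The map is consistent because the lattice ball is simply connected and six faces meet at each image vertex.

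Hence the ball has at most $3R^2+3R+1$ vertices. So every ball of radius $jR$ in $P[Y]$ has at most $(3R^2+3R+1)^j$ vertices.

For $f:Y\to\mathbb R_{\ge0}$ define
$$f^*(v)=\sum_{u\in Y}\theta^{\operatorname{dist}_{P[Y]}(u,v)}f(u),$$
where $\theta^\infty=0$. By the choice of $R$,
$$f^*\ge f,\qquad f^*(Y)=O(f(Y)),\qquad f^*(v)\ge\theta f^*(u)\ \text{ for adjacent }u,v\in Y.\tag{9}$$
Replace $w$ on $Y$ by $w^*$. No weight decreases, and $w(S)$ grows by at most a constant factor. We may thus assume that $w(v)\ge\theta w(u)$ for adjacent $u,v\in Y$.

Take the $w$-order and its function $W$. At a regular vertex, (7) reads
$$w(v)=\sum_{u\in N_P(v)}\max\{W(v)-W(u),0\}.\tag{10}$$
Only children of $v$ contribute to this sum. A regular vertex $v$ has exactly $h(v)\ge1$ children.

**Step 2: $W(S\setminus Y_0)=O(w(S))$.** If $v\in S$ has degree at most 5, then (7) gives $W(v)\le w(v)$.

If $v\in S$ has degree at least 7, then (7) gives a neighbour $u$ with $W(u)\le\frac67W(v)$. So for $\frac67W(v)\le t<W(v)$ there is a gap at $v$ with respect to $S_t$. By Lemma 8 and (8), the sum of $W$ over these vertices is at most $42J\le21w(S)$. Thus the non-regular vertices of $S$ contribute at most $22w(S)$ in total.

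Let $A$ be the set of regular vertices with a non-regular neighbour. By (10), every regular $v$ and every neighbour $u$ of $v$ satisfy
$$W(v)\le w(v)+\min\{W(u),W(v)\}.\tag{11}$$
For fixed $u\in S$, these minima sum to at most $6W(u)$, by (7). The neighbours of $T$ in $S$ contribute at most $E\le w(S)$. Hence $W(A)=O(w(S))$.

Every remaining vertex $v$ of $S\setminus Y_0$ is joined to $A$ by a path of regular vertices of length at most $R+2$. Fix one such path for each $v$. By (11), $W(v)$ is at most the value of $W$ at the end in $A$ plus the sum of $w$ along the path. Regular vertices have degree 6, so each lies on at most $7^{R+2}$ of these paths. This completes Step 2.

**Step 3: if $u\in Y_0$, then $u$ or one of its children has two adjacent children.** The ball of radius 3 around $u$ lies in $Y$, and $\theta^{-6}<1.1$. Rescaling $w$ and $W$ for this step, we may assume that $1\le w\le1.1$ on that ball.

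Let $x$ be $u$ or a neighbour of $u$. Suppose that $v$ is a child of $x$ adjacent to no other child of $x$, and put $\Delta=W(x)-W(v)$. List the neighbours of $v$ in cyclic order as $x,y,z,q,z',y'$.

Both $y$ and $y'$ are parents of $x$, so $W(y),W(y')\ge W(v)+\Delta$. Equation (10) at $y$ gives
$$1.1\ge(W(y)-W(v))+(W(y)-W(z)).$$
Together with the same inequality at $y'$, this yields
$$W(v)-W(z)\le1.1-2\Delta,\qquad W(v)-W(z')\le1.1-2\Delta.\tag{12}$$

We first deduce that *$x$ cannot have exactly one child*. If $v$ were its only child, then $\Delta\ge1$, so $W(z),W(z')\ge W(v)+0.9$. Equation (10) at $v$ would give $W(q)\le W(v)-1$. Then $W(z)-W(q)\ge1.9$, contradicting (10) at $z$.

Now suppose that $u$ has no two adjacent children. Then it has at most three children, so some child $v$ has $\Delta=W(u)-W(v)\ge\frac13$. By (12) with $x=u$, each of $z,z'$ contributes less than $\frac12$ to (10) at $v$. The vertices $u,y,y'$ precede $v$ and contribute nothing. So $q$ is a child of $v$. By the previous paragraph, $v$ has a second child. This child is $z$ or $z'$, and so is adjacent to $q$. This completes Step 3.

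**Step 4: discounted weights.** Put $\kappa=1-\eta$ on all transitive edges of $P[S]$, and $\kappa=1$ on its other edges. Define $X$ on $S$, from last to first, by equality in (4). Comparison with (1) shows that $X\le W$.

Let $u\in Y_0$, and let $M$ be the maximum of $X$ over the children and grandchildren of $u$. By Step 3, some vertex $v$, equal to $u$ or a child of $u$, has two adjacent children. The edge from $v$ to the later of these is transitive. Since $v$ has exactly $h(v)\le6$ children,
$$X(v)\le w(v)+(1-\eta/6)M.$$
If $v\ne u$, substitute this into the equation for $X(u)$ and use $w(v)\le2w(u)$. In either case,
$$X(u)\le3w(u)+(1-\eta/36)M\le3w(u)+\theta^4M.\tag{13}$$

Define $f=W$ on $Y\setminus Y_0$ and $f=216w/\eta$ on $Y_0$. We show that $X\le f^*$ on $Y$, by induction from last to first. This is clear on $Y\setminus Y_0$. For $u\in Y_0$, induction and (9) give $M\le\theta^{-2}f^*(u)$. So (13) gives
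$$X(u)\le\tfrac\eta{72}f^*(u)+\theta^2f^*(u)=f^*(u).$$
By (9) and Step 2, $X(S)=O(w(S))$.

Finally, delete from the list of each $v\in S$ the colours of its neighbours in $T$. Apply Lemma 7 to $P[S]$, with the same function $h$ and with single vertices as blocks. The block $\{v\}$ needs only one move, so we may take $K_{\{v\}}=\ell(v)=h(v)X(v)\le6X(v)$. The resulting sequence has $w$-cost at most $24X(S)=O(w(S))$. ∎

## 6. Proof of Theorem 2

**Reduction to triangulations.** Assume that $n\ge3$. Add edges to triangulate $G$, and subdivide each added edge. Then put a new vertex in every face, joined to all vertices of that face. The result is a triangulation on at most $6n$ vertices that contains $G$ as an induced subgraph.

Give the new vertices pairwise disjoint lists of seven new colours. Every list colouring of $G$ extends, and every sequence of moves restricts to $G$. We may therefore assume that $G$ is a plane triangulation. Let $B_0$ be the vertex set of its outer face.

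**Blocks.** The interiors of two triangles of $G$ are nested or disjoint. For a triangle $T$, let $S_T$ be the set of vertices $v$ for which $T$ is the innermost triangle with $v$ in its interior. The blocks are $B_0$ and the nonempty sets $S_T$.

This is the usual decomposition along separating triangles. Each graph $G[T\cup S_T]$ with $S_T\neq\emptyset$ is a triangulation of the kind studied in Section 5. Every edge between different blocks joins some $S_T$ to $T$.

Put $B_0$ first, and put $S_T$ before $S_{T'}$ whenever $T'\ne T$ lies in the closed disc bounded by $T$. Then the vertices of $T$ precede $S_T$, and they are its only neighbours in earlier blocks.

**Orders inside the blocks.** We apply Lemma 7 with $w\equiv1$ and $h=6-p$. Set $\kappa=1$ on edges inside a block. We define everything else by treating the blocks from last to first.

When we reach $S_T$, the function $\ell$ in (5) is already determined on it. Give $S_T$ the $\ell$-order of $G[T\cup S_T]$, and let $X$ on $S_T$ be the corresponding function $W$. By (1), we have $h\ge1$ and (4) on $S_T$.

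It remains to define $\kappa$ on the edges between $T$ and $S_T$. Write
$$\operatorname{ex}(S_T)=\sum_{uv:\ u\in T,\ v\in S_T}\kappa(uv)X(v).$$
If $S_T=\{v\}$, then $X(v)=\ell(v)/3$. There are three cases.

1. If $|S_T|\ge2$, use the discount of Lemma 9. Then $\operatorname{ex}(S_T)\le(1-\eta/3)\ell(S_T)$.
2. If $S_T=\{v\}$ and $T$ meets more than one block, choose $u,x\in T$ with $u$ in an earlier block than $x$. The edge $uv$ is transitive however those blocks are later ordered internally. Discount this edge only. Again $\operatorname{ex}(S_T)\le(1-\eta/3)\ell(S_T)$.
3. If $S_T=\{v\}$ and $T$ lies within one block, use no discount and call $S_T$ *neutral*. Then $\operatorname{ex}(S_T)=\ell(S_T)$.

Finally, order $B_0$ arbitrarily, define $X$ on it by equality in (4), and put $\operatorname{ex}(B_0)=0$.

**Total weight.** Let $\Lambda$ be the sum of $\ell$ over the non-neutral blocks, including $B_0$. Let $\Lambda'$ be its sum over the neutral blocks. By (5),
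$$\Lambda+\Lambda'=n+\sum_B\operatorname{ex}(B)\le n+(1-\eta/3)\Lambda+\Lambda'.$$
Hence $\Lambda\le3n/\eta$.

A neutral block passes its whole weight to a block with at least three vertices, and such a block is not neutral. So $\Lambda'\le\Lambda$, and $\ell(V(G))\le6n/\eta$.

**Conclusion.** By Lemma 10, the hypothesis of Lemma 7 holds for $S_T$ with $K_{S_T}=C_1\ell(S_T)$.

It holds for $B_0$ with $K_{B_0}=2\ell(B_0)$. Indeed, first move each vertex in turn to a colour different from the current and target colours of the other two. Then move each vertex to its target.

Lemma 7 now joins any two list colourings of $G$ by at most
$$4\max\{C_1,2\}\cdot 6n/\eta$$
moves. ∎

By the transfer theorem for underlying graphs in [13], Theorem 2 also gives linear diameter for the 7-dicolourings of every planar digraph, with digons allowed.

## 7. Open problems

Cereceda's conjecture remains open in general, because a $d$-degenerate graph can have average degree close to $2d$. Two narrower questions are suggested by the proofs above.

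1. For $k\ge4$, does $\operatorname{mad}(G)<k-1$ imply $\operatorname{diam}\mathcal C_k(G)=O_k(n)$? Theorem 1 gives $O_k(n^2)$, and Theorem 2 answers the planar case with $k=7$.
2. Can the logarithmic factors also be removed from the bound in [13] for maximum average *cycle-degree*? Theorem 3 bounds the number of arcs, which is a stronger hypothesis.
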